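\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand\kk{\Bbbk}
\newcommand\bZ{\mathbb Z}
\newcommand\bS{\mathbb S}
\newcommand\rB{\mathrm B}
\newcommand\fC{\mathfrak C}
\newcommand\fD{\mathfrak D}
\newcommand\fL{\mathfrak L}
\newcommand\fP{\mathfrak P}
\newcommand\fS{\mathfrak S}
\newcommand\fT{\mathfrak T}
\newcommand\bx{\mathbin{\Box}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\SVec{\mathbf{SVec}}
\renewcommand\Vec{\mathbf{Vec}}
\newcommand\Rep{\mathbf{Rep}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Cau{Cau}

\title[A Short Proof of the 2-Deligne Theorem]{Condensing Lines: A Short Proof of the 2-Deligne Theorem}
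\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'ecoppet and Yu that symmetric fusion 2-categories have fibre 2-functors to $2\SVec$. We condense the line operators by enlarging the spaces of 2-morphisms, which leaves all of the coherence data in place. The fibre 2-functor is then obtained from the universal property of the Brown--Comenetz dual of the sphere. The argument uses no relative tensor products in 2-categories and no spectral sequences, and it treats the bosonic and fermionic cases together.
\end{abstract}

\maketitle

\section{Introduction}

Topological surface operators that have enough room to move freely around one another form a symmetric fusion 2-category. A basic question about such a noninvertible symmetry is whether it can be condensed to the vacuum, that is, whether it has a fibre 2-functor. For line operators, Deligne's theorem \cite{De} says that the answer is always yes, provided that the vacuum may contain a fermion. The corresponding statement for surfaces is the 2-Deligne theorem. It was proven by D\'ecoppet and Yu as theorem 4 of \cite{DY}, following an announcement by Johnson-Freyd. Our aim is to give a simpler proof.

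\begin{maintheorem}\label{thm:main}
Let $\fS$ be a symmetric fusion 2-category over an algebraically closed field $\kk$ of characteristic zero. Then there exists a fibre 2-functor $\fS\to 2\SVec$, that is, a $\kk$-linear symmetric monoidal 2-functor.
\end{maintheorem}

The proof in \cite{DY}, which is the only written one that we know of, has two steps. The first maps $\fS$ to a \emph{strongly fusion} 2-category, one whose category of lines is $\Vec$ or $\SVec$. The second deals with the strongly fusion case. We keep this plan and replace the main argument of each step.

For the first step, D\'ecoppet and Yu take modules over a symmetric algebra in $\fS$. The product of two modules is a relative tensor product, so that the braiding and the syllepsis have to be constructed anew. This is done in theorems 1--3 of \cite{DY}, with the help of twenty string diagrams. We observe that an ordinary commutative algebra $A$ in the 1-category of lines is enough. We keep the objects and 1-morphisms of $\fS$, and declare a 2-morphism from $f$ to $g$ to be a 2-morphism $f\Rightarrow A\bx g$ of $\fS$. The coherence data and the equations between them are then inherited from $\fS$. Theorems 1--3 of \cite{DY}, which apply to more general algebras, are neither used nor reproven here.

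For the second step, D\'ecoppet and Yu show that an obstruction group in supercohomology vanishes, using the Atiyah--Hirzebruch spectral sequence and the cohomology of Eilenberg--MacLane spaces. We show instead that the 2-category is generated by its invertible objects with trivial self-braiding. To define a fibre 2-functor on these, it is enough to give a map of Picard spectra that is the identity on scalars. Such a map exists by a universal property.

Several ingredients come from earlier work. Enlarging morphism spaces by a commutative algebra is how Brugui\`eres \cite{Br} and M\"uger \cite{Mu} de-equivariantize braided 1-categories. The invertibility of simple objects in a strongly fusion 2-category is due to Johnson-Freyd and Yu \cite{JFY}. The description of the Picard spectrum of $2\SVec$ by Brown--Comenetz duality can be found in the work of Reutter and Schommer-Pries \cite{RSP}. We include proofs of these last two results. The idea that the Brown--Comenetz dual should give the units of a universal target appears in \cite{FH}, and it guides the work on higher algebraic closures that Johnson-Freyd and Reutter have described in lectures. As in \cite{DY}, we rely on Deligne's theorem for fusion 1-categories, and on general facts about strictification, Cauchy completion and Picard 2-categories.

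These general facts are stated in \S\ref{sec:prelim}. The lines are condensed in \S\ref{sec:lines}. In \S\ref{sec:strong} we treat strongly fusion 2-categories and complete the proof.

\section{Preliminaries on 2-Categories}\label{sec:prelim}

Our 2-categories and 2-functors are weak unless they are called strict. A 2-category is \emph{linear} if its sets of 2-morphisms are $\kk$-vector spaces and both compositions are bilinear. We do not require it to have direct sums or zero 1-morphisms. Monoidal products on linear 2-categories are bilinear. We write horizontal composition by juxtaposition and vertical composition with a dot.

\subsection{Symmetric Monoidal 2-Categories}

By theorem 2.96 of \cite{SP}, every symmetric monoidal 2-category is equivalent to a \emph{quasistrict} one. A linear structure can be transported along this equivalence, since it is bijective on each set of 2-morphisms. We recall the definition in unpacked form (see also \cite{Ba}). It consists of a strict 2-category $\fC$, an object $I$, a product $\Box$, 1-morphisms $b_{X,Y}:X\bx Y\to Y\bx X$, and invertible interchangers
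$$\phi_{f,g}:(f\bx Y')(X\bx g)\Rightarrow (X'\bx g)(f\bx Y)$$
for $f:X\to X'$ and $g:Y\to Y'$, subject to the following axioms.
\begin{enumerate}
\item[(Q1)] The operations $X\bx-$ and $-\bx X$ are strict 2-functors, and they are strictly associative and unital.
\item[(Q2)] The interchanger $\phi_{f,g}$ is natural in $f$ and $g$.
\item[(Q3)] We have $b_{X',Y}(\alpha\bx Y)=(Y\bx\alpha)b_{X,Y}$ for every 1- or 2-morphism $\alpha$ in $\Hom(X,X')$.
\item[(Q4)] The $b_{X,Y}$ satisfy the axioms for the symmetry of a strict monoidal 1-category. In particular, $b_{I,X}=\Id_X$. The interchanger respects composites and identities in each variable, is the identity if $f$ or $g$ is a component of $b$, and satisfies
$$Z\bx\phi_{f,g}=\phi_{Z\Box f,g},\quad \phi_{f\Box Z,g}=\phi_{f,Z\Box g},\quad \phi_{f,g}\bx Z=\phi_{f,g\Box Z},\quad b\,\phi_{f,g}=\phi_{g,f}^{-1}\,b.$$
\end{enumerate}
The category of lines $\Omega\fC:=\End_\fC(I)$ is symmetric monoidal, with braiding $\phi$. The full sub-2-category on $I$ is its delooping $\rB\Omega\fC$.

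\subsection{Condensates and Cauchy Completion}

An object $Y$ is a \emph{condensate} of $X$ if there are 1-morphisms $f:X\to Y$ and $g:Y\to X$ such that $\Id_Y$ is a retract of $fg$. A linear 2-category is \emph{Cauchy complete} if its Hom-categories are additive and idempotent complete, it has finite direct sums of objects, and its 2-condensation monads split \cite{GJF}. The \emph{Cauchy completion} $\Cau(\fC)$ of a linear 2-category is formed in two stages. One first completes each Hom-category under finite direct sums and retracts. One then adjoins finite direct sums and condensates of objects, which does not change the existing Hom-categories.

A \emph{finite semisimple} 2-category is a Cauchy complete 2-category with finite semisimple Hom-categories, adjoints for 1-morphisms, and finitely many simple objects up to equivalence \cite{DR,D1}. Here $X$ is \emph{simple} if $\End(\Id_X)=\kk$. We use the following standard facts.
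\begin{enumerate}
\item[(C1)] If $\fD$ is Cauchy complete, restriction is an equivalence from the 2-category of linear 2-functors $\Cau(\fC)\to\fD$ to that of linear 2-functors $\fC\to\fD$ (proposition 1.2.5 and appendix A of \cite{D1}).
\item[(C2)] Suppose moreover that $\fC\subseteq\fD$, and that $\Hom_\fD(X,Y)$ is the completion of $\Hom_\fC(X,Y)$ for all $X,Y$ in $\fC$. Then $\Cau(\fC)$ is equivalent to the full sub-2-category of $\fD$ on the condensates of finite direct sums of objects of $\fC$ (by the construction in section 2.3 of \cite{GJF}).
\item[(C3)] For a multifusion 1-category $\mathcal C$, the 2-category $\Cau(\rB\mathcal C)$ is finite semisimple. It is equivalent to the 2-category of separable algebras and bimodules in $\mathcal C$ (proposition 1.3.13 and theorem 1.4.8 of \cite{DR}, and section 2.1 of \cite{D1}).
\item[(C4)] In a finite semisimple 2-category, every object is a finite direct sum of simple ones (proposition 1.4.5 of \cite{DR}). If $Y$ is simple and $f:X\to Y$ is nonzero, then $Y$ is a condensate of $X$, because the counit $ff^*\Rightarrow\Id_Y$ splits.
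\item[(C5)] In a Cauchy complete monoidal 2-category, a condensate of an object with duals has duals (lemma 5.5 of \cite{D2}).
\end{enumerate}

\begin{lemma}\label{lem:completion}
Let $\fC$ be a linear symmetric monoidal 2-category. Then $\Cau(\fC)$ and the 2-functor $\fC\to\Cau(\fC)$ are symmetric monoidal. Any linear symmetric monoidal 2-functor from $\fC$ to a Cauchy complete $\fD$ extends to a linear symmetric monoidal 2-functor $\Cau(\fC)\to\fD$.
\end{lemma}

\begin{proof}
Linear 2-functors into a Cauchy complete 2-category form a Cauchy complete 2-category, with sums and splittings computed pointwise. We may therefore apply (C1) one variable at a time. For any Cauchy complete target and any $n$, this shows that restriction from $\Cau(\fC)^{\times n}$ to $\fC^{\times n}$ is an equivalence between 2-categories of multilinear 2-functors. A symmetric monoidal structure, on a 2-category or on a 2-functor, consists of multilinear 2-functors, 2-natural equivalences and invertible modifications, subject to equations between modifications. We extend these data in that order. The equations hold because they hold after restriction.
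\end{proof}

A \emph{symmetric fusion 2-category} is a finite semisimple symmetric monoidal 2-category $\fS$ with simple unit in which every object has a dual. Then $\Omega\fS$ is a symmetric fusion 1-category. We say that $\fS$ is \emph{strongly fusion} if $\Omega\fS$ is $\Vec$ or $\SVec$. The basic examples are $2\Vec=\Cau(\rB\Vec)$ and $2\SVec=\Cau(\rB\SVec)$. By (C3) and lemma \ref{lem:completion}, the latter is the 2-category of finite dimensional semisimple superalgebras, super bimodules and even bimodule maps, with the graded tensor product. We write $\Pi$ for the odd line in $\SVec$.

\subsection{Picard 2-Categories}\label{sub:picard}

A \emph{Picard 2-category} is a symmetric monoidal 2-category in which all objects and morphisms are invertible. The invertible objects, equivalences and 2-isomorphisms of a symmetric monoidal 2-category $\fC$ form a Picard 2-category $\fC^\times$. Its homotopy groups $\pi_0$, $\pi_1$ and $\pi_2$ consist of the classes of invertible objects of $\fC$, the classes of invertible objects of $\Omega\fC$, and the automorphisms of $\Id_I$.

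By the main theorem of \cite{GJO}, Picard 2-categories model the spectra whose homotopy groups lie in degrees $0$, $1$ and $2$, and every map between the associated spectra is realized by a symmetric monoidal 2-functor. The sphere spectrum has $\pi_0\bS=\bZ$, while $\pi_1\bS$ and $\pi_2\bS$ have order two, with generators $\eta$ and $\eta^2$. Multiplication by $\eta$ is given by self-braiding \cite{GJOS}. Namely, the homomorphism $\eta:\pi_0\to\pi_1$ sends $X$ to the class of $b_{X,X}$ in $\End(X\bx X)\simeq\Omega\fC$, and $\eta:\pi_1\to\pi_2$ sends $a$ to $\phi_{a,a}$.

\section{Condensing Line Operators}\label{sec:lines}

\subsection{Commutative Algebras of Lines}

\begin{proposition}\label{prop:kleisli}
Let $\fS$ be a quasistrict linear symmetric monoidal 2-category, and let $(A,m,i)$ be a commutative algebra in $\Omega\fS$. There is a linear symmetric monoidal 2-category $\fS_A$ with the same objects and 1-morphisms as $\fS$, in which $\Hom_{\fS_A}(X,Y)$ is the Kleisli category of the monad $f\mapsto(A\bx Y)f$ on $\Hom_\fS(X,Y)$. It receives a linear symmetric monoidal 2-functor $F:\fS\to\fS_A$, and $\Omega\fS_A$ is the symmetric monoidal category of free $A$-modules in $\Omega\fS$.
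\end{proposition}

\begin{proof}
By (Q3), we have $A\bx X=X\bx A$, and likewise for $m$ and $i$. This gives a monad on every object $X$, which we denote again by $(A,m,i)$. The line $A$ can be moved across any 1-morphism $f$ using $\tau_f:=\phi_{f,A}=\phi_{A,f}^{-1}:fA\Rightarrow Af$. By (Q2) and (Q4), $\tau_f$ is natural in $f$ and satisfies
\begin{gather}
\tau_f\cdot(fi)=if,\qquad \tau_f\cdot(fm)=(mf)\cdot(A\tau_f)\cdot(\tau_fA),\label{eq:monad}\\
\tau_{\Id}=\Id,\qquad \tau_{gf}=(\tau_gf)\cdot(g\tau_f),\label{eq:comp}\\
\tau_{f\Box Z}=\tau_f\bx Z,\qquad \tau_{Z\Box f}=Z\bx\tau_f,\qquad \tau_b=\Id.\label{eq:tensor}
\end{gather}
The commutativity of $A$ says that $m\cdot\tau_A=m$.

\emph{The 2-category.} A 2-morphism $\alpha:f\rightsquigarrow f'$ of $\fS_A$ is a 2-morphism $\alpha:f\Rightarrow Af'$ of $\fS$. Its vertical composite with $\alpha':f'\rightsquigarrow f''$ is $(mf'')\cdot(A\alpha')\cdot\alpha$. We define whiskering by
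$$\alpha*h:=\alpha h,\qquad g*\alpha:=(\tau_gf')\cdot(g\alpha).$$
These operations are functorial in $\alpha$ by \eqref{eq:monad}, they are associative and unital by \eqref{eq:comp}, and they commute with each other. It remains to check the interchange law. Given $\gamma:g\rightsquigarrow g'$, set
$$\xi:=(A\tau_{g'}f')\cdot(\gamma\alpha):gf\Rightarrow AAg'f'.$$
Applying $\gamma*f$ and then $g'*\alpha$ gives $(mg'f')\cdot\xi$. Naturality and \eqref{eq:comp} give $(A\gamma)\cdot\tau_g=(\tau_Ag')\cdot(A\tau_{g'})\cdot(\gamma A)$, so that applying $g*\alpha$ and then $\gamma*f'$ gives $((m\cdot\tau_A)g'f')\cdot\xi$. The two agree because $A$ is commutative. Thus $\fS_A$ is a strict linear 2-category. By \eqref{eq:monad}, sending $\theta:f\Rightarrow f'$ to $(if')\cdot\theta$ defines a strict linear 2-functor $F:\fS\to\fS_A$.

\emph{The symmetric monoidal structure.} The 2-functors $Z\bx-$ and $-\bx Z$ preserve $A$, $m$ and $i$, and they preserve $\tau$ by \eqref{eq:tensor}. Hence they define strict 2-functors on $\fS_A$, which satisfy (Q1) and commute with $F$. We keep the 1-morphisms $b$, and we take the $F(\phi_{f,g})$ as interchangers. The equations in (Q4) hold because they are images under $F$ of equations in $\fS$. Axiom (Q3) holds because $\tau_b=\Id$.

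For (Q2), take $f:X\to X'$, and take $\gamma:g\rightsquigarrow g'$ with $g,g':Y\to Y'$. By (Q4), we have $\phi_{f,Ag'}=(A\phi_{f,g'})\cdot(\tau_{f\Box Y'}(X\bx g'))$. The naturality of $\phi$ in $\fS$ with respect to $\gamma:g\Rightarrow Ag'$ therefore reads
$$\big((X'\bx\gamma)*(f\bx Y)\big)\cdot\phi_{f,g}=(A\phi_{f,g'})\cdot\big((f\bx Y')*(X\bx\gamma)\big).$$
This is precisely the naturality of $F(\phi_{f,g})$ in $g$. Naturality in $f$ follows by conjugating with $b$. So $\fS_A$ is quasistrict symmetric monoidal, and $F$ preserves all of the structure strictly. On $\End(I)$, the above formulas are the usual ones for the composition, tensor product and braiding of free $A$-modules.
\end{proof}

\subsection{Reduction to the Strongly Fusion Case}

\begin{proposition}\label{prop:reduction}
Every symmetric fusion 2-category $\fS$ has a linear symmetric monoidal 2-functor to a symmetric strongly fusion 2-category.
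\end{proposition}

\begin{proof}
We may assume that $\fS$ is quasistrict. By Deligne's theorem (corollary 0.8 of \cite{De}), we have $\Omega\fS\simeq\Rep(G,z)$. Here $G$ is a finite group, $z$ is a central element with $z^2=1$, and the braiding obeys the sign rule for the grading by $z$. Let $A$ be the algebra of functions on $G/\langle z\rangle$. It is separable, and it is commutative because $z$ acts trivially on it. Its modules are the $G$-equivariant vector bundles on $G/\langle z\rangle$. Taking the fibre at the base point identifies their symmetric monoidal category with $\Rep(\langle z\rangle,z)$, which is $\Vec$ or $\SVec$.

Set $\fT:=\Cau(\fS_A)$. Proposition \ref{prop:kleisli} and lemma \ref{lem:completion} give a linear symmetric monoidal 2-functor $\fS\to\fT$. Every module over a separable algebra is a retract of a free one. Hence, for $X$ in $\fS$, the category $\End_\fT(X)$ is that of left $(A\bx X)$-modules in $\End_\fS(X)$. In particular, $\Omega\fT$ is $\Vec$ or $\SVec$.

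As $\End_\fS(X)$ is finite semisimple, the free modules are projective, and so all modules are. Thus $\End_\fT(X)$ is semisimple. It is finite because every simple module is a summand of the free module on a simple object. It is rigid because its objects are retracts of objects coming from $\End_\fS(X)$. Now let $X$ be the direct sum of a set of representatives for the simple objects of $\fS$. Every object of $\fT$ is a condensate of a finite direct sum of copies of $X$. So $\fT\simeq\Cau(\rB\End_\fT(X))$ is finite semisimple by (C2) and (C3), and it has duals by (C5).
\end{proof}

\section{Symmetric Strongly Fusion 2-Categories}\label{sec:strong}

Throughout this section, $\fT$ is a symmetric strongly fusion 2-category, which we take to be quasistrict.

\subsection{Invertibility of Simple Objects}

The next lemma is the symmetric case of the main results of \cite{JFY}. The proof is an algebraic version of the argument given there.

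\begin{lemma}\label{lem:invertible}
Every simple object $X$ of $\fT$ is invertible.
\end{lemma}

\begin{proof}
Let $X^\sharp$ be the dual of $X$, with coevaluation $c:I\to X\bx X^\sharp$ and evaluation $e:X\bx X^\sharp\to I$. Let $c^*$ be the right adjoint of $c$. We show that the unit and counit of this adjunction are invertible, so that $c$ is an equivalence.

Duality gives equivalences $\Hom(I,X\bx X^\sharp)\simeq\End(X)\simeq\Hom(X\bx X^\sharp,I)$, under which $c$, $\Id_X$ and $e$ correspond. Thus $c$ and $e$ are simple, and so is $c^*$. For $a$ in $\Omega\fT$, we also obtain
$$\Hom(a,c^*c)\cong\Hom(ca,c)\cong\Hom(a\bx X,\Id_X).$$
For $a=\Id_I$ this space is $\kk$. If $\Omega\fT\simeq\SVec$, we claim that it vanishes for $a=\Pi$. The 1-morphism $P:=\Pi\bx X$ is invertible, hence simple, so otherwise there would be an isomorphism $\theta:\Id_X\Rightarrow P$. We have $\phi_{\Pi,\Id_X}=\Id$ and $\phi_{\Pi,P}=\phi_{\Pi,\Pi}\bx X=-\Id$, so that naturality gives $\theta P=-P\theta$. Precomposing with $\theta$ gives $\theta\theta=-\theta\theta$, which is absurd because $\theta\theta$ is invertible. It follows that $c^*c\cong\Id_I$. The unit $\Id_I\Rightarrow c^*c$ is nonzero, and is therefore invertible.

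Consequently, postcomposition with $c$ is fully faithful, so that $cc^*$ and $ce$ are simple. Duality identifies $\End(X\bx X^\sharp)$ with $\Hom(I,X\bx X^\sharp\bx X\bx X^\sharp)$. The 1-morphisms $ce$ and $\Id_{X\Box X^\sharp}$ correspond to the two ways of pairing the copies of $X$ with the copies of $X^\sharp$ by means of $c$. These are exchanged by the autoequivalence that swaps the two copies of $X$. So $\Id_{X\Box X^\sharp}$ is simple as well. The counit $cc^*\Rightarrow\Id_{X\Box X^\sharp}$ is a nonzero map between simple objects, and is therefore invertible.
\end{proof}

\subsection{Invertible Superalgebras}

Up to Morita equivalence, the simple superalgebras are $\kk$ and the Clifford algebra $\Cl=\kk[x]/(x^2-1)$, with $x$ odd \cite{Wa}. Both are invertible, as $\Cl\otimes\Cl\cong\End(\kk^{1|1})$. The homotopy groups of $2\SVec^\times$ are therefore
$$\pi_0=\{\kk,\Cl\},\qquad\pi_1=\{\kk,\Pi\},\qquad\pi_2=\kk^\times.$$
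Multiplication by $\eta$ is given by
\begin{equation}\label{eq:eta}
\eta(\Cl)=\Pi,\qquad\eta(\Pi)=-1.
\end{equation}
The second equality is the sign rule. For the first, write $x$ and $y$ for the two anticommuting generators of $\Cl\otimes\Cl$. The self-braiding of $\Cl$ is the regular bimodule twisted by the automorphism $s$ that exchanges $x$ and $y$. It is trivial only if $s$ is conjugation by an even unit. Such a conjugation fixes $xy$, because the even part $\kk\oplus\kk xy$ is commutative. But $s(xy)=-xy$.

The following lemma and its proof can be found, in the language of spectra, in \cite{RSP}.

\begin{lemma}\label{lem:BC}
Let $\fP$ be a Picard 2-category. Every homomorphism $\pi_2\fP\to\kk^\times$ is induced by a symmetric monoidal 2-functor $\fP\to2\SVec^\times$.
\end{lemma}

\begin{proof}
The group $\kk^\times$ is divisible, so that $\Hom(-,\kk^\times)$ is exact. By Brown representability, there is a spectrum $J$ with $[E,J]\cong\Hom(\pi_2E,\kk^\times)$, naturally in the spectrum $E$. It is the double suspension of the Brown--Comenetz dual of the sphere \cite{BC} with coefficients in $\kk^\times$, and $\pi_nJ=\Hom(\pi_{2-n}\bS,\kk^\times)$.

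The identity of $\kk^\times$ determines a map $2\SVec^\times\to J$. On $\pi_n$, it sends $u$ to the character $\alpha\mapsto\alpha u$ of $\pi_{2-n}\bS$. This is an isomorphism for $n=2$ by construction, for $n=1$ and $n=0$ by \eqref{eq:eta}, and for $n>2$ because both groups vanish. So $2\SVec^\times$ is the connective cover of $J$. Since $\fP$ is connective, we get $[\fP,2\SVec^\times]\cong[\fP,J]\cong\Hom(\pi_2\fP,\kk^\times)$, and we conclude by \S\ref{sub:picard}.
\end{proof}

\subsection{The Fibre 2-Functor}

Let $K$ be the kernel of $\eta:\pi_0\fT^\times\to\pi_1\fT^\times$. Let $\fL\subseteq\fT$ consist of the invertible objects whose class lies in $K$, the equivalences between them, and \emph{all} 2-morphisms between these equivalences. As $K$ is a subgroup, $\fL$ is a linear symmetric monoidal sub-2-category.

\begin{lemma}\label{lem:dense}
The inclusion $\fL\subseteq\fT$ extends to a symmetric monoidal equivalence $\Cau(\fL)\simeq\fT$.
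\end{lemma}

\begin{proof}
Let $N$ be the set of classes of simple objects that receive a nonzero 1-morphism from $I$. By (C2), (C4) and lemma \ref{lem:completion}, these are the simple objects of the full symmetric monoidal sub-2-category $\Cau(\rB\Omega\fT)$ of $\fT$, which is $2\Vec$ or $2\SVec$. So $N$ is a subgroup of $\pi_0\fT^\times$, and $\eta:N\to\pi_1\fT^\times$ is an isomorphism: either both groups are trivial, or this is \eqref{eq:eta}. It follows that
$$\pi_0\fT^\times=K\times N.$$

Let $X$ and $Y$ be objects of $\fL$. Since $K\cap N$ is trivial, the category $\Hom_\fT(X,Y)\simeq\Hom_\fT(I,X^\sharp\bx Y)$ is zero unless there is an equivalence $h:X\to Y$. If there is one, then $a\mapsto h(a\bx X)$ identifies $\Omega\fT$ with $\Hom_\fT(X,Y)$, whose simple objects are therefore exactly the equivalences. In both cases, $\Hom_\fT(X,Y)$ is the completion of $\Hom_\fL(X,Y)$.

By lemma \ref{lem:invertible}, every simple object of $\fT$ is equivalent to $X\bx Z$ with $X$ in $K$ and $Z$ in $N$. As $Z$ is a condensate of $I$, the object $X\bx Z$ is a condensate of $X$. The result follows from (C2), (C4) and lemma \ref{lem:completion}.
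\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By proposition \ref{prop:reduction}, it is enough to construct a fibre 2-functor on $\fT$. By lemmas \ref{lem:dense} and \ref{lem:completion}, it is enough to construct a linear symmetric monoidal 2-functor $\fL\to2\SVec$.

The 1-morphisms of $\fL$ are simple in $\fT$. Hence every space of 2-morphisms of $\fL$ has dimension at most one, and $\fL^\times$ is obtained from $\fL$ by discarding the zero 2-morphisms. Lemma \ref{lem:BC} provides a symmetric monoidal 2-functor
$$\chi:\fL^\times\to2\SVec^\times$$
that is the identity on $\pi_2=\kk^\times$. For $t\in\kk^\times$ and a 2-isomorphism $\alpha$, we have $t\alpha=(t\,\Id_{\Id_I})\bx\alpha$. As $\chi$ is monoidal, this gives $\chi(t\alpha)=t\chi(\alpha)$. Setting $\chi(0):=0$ therefore extends $\chi$ to a linear map on every space of 2-morphisms of $\fL$.

We keep the coherence data of $\chi$. Every functoriality or naturality condition that involves a zero 2-morphism reads $0=0$, and all of the other axioms already hold on $\fL^\times$. Thus $\chi:\fL\to2\SVec$ is a linear symmetric monoidal 2-functor, as required.
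\end{proof}

\begin{rem}
The fibre 2-functor so obtained is faithful on 2-morphisms. This holds for $F$ because the unit of $A$ is a split monomorphism, and for $\chi$ by construction. It persists under Cauchy completion, where each space of 2-morphisms is a retract of a finite direct sum of the original ones.
\end{rem}

\begin{thebibliography}{GJOS17}

\bibitem[Bar14]{Ba} B.~Bartlett, \emph{Quasistrict symmetric monoidal 2-categories via wire diagrams}, arXiv:1409.2148.

\bibitem[BC76]{BC} E.~H.~Brown and M.~Comenetz, \emph{Pontrjagin duality for generalized homology and cohomology theories}, Amer. J. Math. 98 (1976).

\bibitem[Bru00]{Br} A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).

\bibitem[D\'ec22]{D1} T.~D.~D\'ecoppet, \emph{Multifusion categories and finite semisimple 2-categories}, J. Pure Appl. Algebra 226 (2022), arXiv:2012.15774.

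\bibitem[D\'ec24]{D2} T.~D.~D\'ecoppet, \emph{The 2-Deligne tensor product}, Kyoto J. Math. 64 (2024), arXiv:2103.16880.

\bibitem[Del02]{De} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem[DR18]{DR} C.~L.~Douglas and D.~J.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[DY23]{DY} T.~D.~D\'ecoppet and M.~Yu, \emph{Gauging noninvertible defects: a 2-categorical perspective}, Lett. Math. Phys. 113 (2023), arXiv:2211.08436.

\bibitem[FH21]{FH} D.~S.~Freed and M.~J.~Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. 25 (2021).

\bibitem[GJF19]{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem[GJO19]{GJO} N.~Gurski, N.~Johnson, and A.~M.~Osorno, \emph{The 2-dimensional stable homotopy hypothesis}, J. Pure Appl. Algebra 223 (2019), arXiv:1712.07218.

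\bibitem[GJOS17]{GJOS} N.~Gurski, N.~Johnson, A.~M.~Osorno, and M.~Stephan, \emph{Stable Postnikov data of Picard 2-categories}, Algebr. Geom. Topol. 17 (2017), arXiv:1606.07032.

\bibitem[JFY21]{JFY} T.~Johnson-Freyd and M.~Yu, \emph{Fusion 2-categories with no line operators are grouplike}, Bull. Aust. Math. Soc. 104 (2021), arXiv:2010.07950.

\bibitem[M\"ug00]{Mu} M.~M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. 150 (2000).

\bibitem[RSP22]{RSP} D.~Reutter and C.~Schommer-Pries, \emph{Semisimple field theories detect stable diffeomorphism}, arXiv:2206.10031.

\bibitem[SP11]{SP} C.~J.~Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem[Wal64]{Wa} C.~T.~C.~Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math. 213 (1964).

\end{thebibliography}

\end{document}
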